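# The critical mass of a quasilinear chemotaxis system with indirect signal production in arbitrary smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker identified the critical mass $M_c$ for radial solutions of a mass-critical quasilinear chemotaxis system in a ball of $\mathbb R^d$, $d\ge3$. We remove the symmetry assumption. In every smooth bounded domain the threshold is $M_c/2$: all solutions of smaller mass are bounded, and every larger mass carries unbounded solutions. The mass $M_c/2$ itself carries unbounded solutions if $d=3$, or if the mean curvature of the boundary does not vanish. In contrast, all radial solutions of mass exactly $M_c$ are bounded.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a smooth, bounded, connected domain with outer normal $\nu$. Put $m=2-2/d$ and $P(s)=(1+s)^m-1$, and write $\langle\cdot\rangle$ for the mean value. We study
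$$
\begin{aligned}
&u_t=\Delta P(u)-\operatorname{div}(u\nabla v),\qquad -\Delta v=w-\langle w\rangle,\qquad w_t=u-w\quad\text{in }\Omega,\\
&\langle v\rangle=0,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega .
\end{aligned}\tag{1}
$$
We write $v=Kw$ for the solution of the elliptic problem. Fix $p>2d$. The phase space for mass $M>0$ is
$$X_M=\Big\{(u,w)\in W^{1,p}(\Omega)\times L^\infty(\Omega):\ u,w\ge0,\ \int_\Omega u=M\Big\},$$
and $X_M^c$ is its closed subset on which $w\in C(\bar\Omega)$.

All solutions are global. A solution is *bounded* if $\sup_t\|u(t)\|_\infty<\infty$. Otherwise it is *unbounded*, that is, it blows up in infinite time. The Lyapunov functional is
$$L(u,w)=\int_\Omega\Big(\phi(u)-uv+\tfrac12|\nabla v|^2\Big),\qquad \phi''(s)=\frac{P'(s)}s,\quad\phi(1)=\phi'(1)=0 .$$

Let $E$ be the fundamental solution of $-\Delta$ in $\mathbb R^d$. As in [BCL, LW1], $M_c$ is the constant that makes the following inequality sharp:
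$$\int_{\mathbb R^d} z\,(E*z)\le\frac2{m-1}\Big(\frac{\|z\|_1}{M_c}\Big)^{2/d}\int_{\mathbb R^d} z^m\qquad(z\ge0).\tag{2}$$

### Previous results

Fuest, Lankeit and Tanaka [FLT] proved global existence, boundedness for sufficiently small mass, and radial unboundedness in a ball for sufficiently large mass.

The best result so far is due to Laurençot and Walker [LW1]. It concerns **radial solutions in a ball**. These are bounded if $M<M_c$. If $M>M_c$, there are radial data of arbitrarily negative energy, and those of sufficiently negative energy give unbounded solutions. The sequel [LW2] proves the same radial theorem for the signal equation $-\Delta v+v=w$. Neither theorem covers nonradial solutions, other domains, or $M=M_c$.

For the planar models with linear diffusion, the radial threshold is $8\pi$ [TW] and the general threshold is $4\pi$ [La]. The energy method of Horstmann and Wang [HW], used in [La], excludes the masses in $4\pi\mathbb N$. Li and Li [LL] recently reached every $M>4\pi$ for the planar version of (1), using pointwise estimates for the Liouville equation. For $d\ge3$, to my knowledge, the threshold without symmetry had not been identified.

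### New results

Put $M_*=M_c/2$. Let $H$ be the mean curvature of $\partial\Omega$, positive for a ball.

**Theorem 1.** *Let $\Omega$ be any smooth bounded domain in $\mathbb R^d$, $d\ge3$.*

**(a)** *If $M<M_*$, every solution starting in $X_M$ is bounded.*

*If $M\ge M_*$, then $\inf_{X_M^c}L=-\infty$. In each case below there is $\mu=\mu(\Omega,M)\in\mathbb R$ such that the nonempty open set $\mathcal F=\{L<\mu\}\subset X_M$ has the stated property.*

**(b)** *If $M>M_*$ and $M\notin M_*\mathbb N$, every solution starting in $\mathcal F$ is unbounded.*

**(c)** *If $M\in\{2M_*,3M_*,\dots\}$, the data with unbounded solutions form a dense $G_\delta$ subset of $\mathcal F\cap X_M^c$.*

**(d)** *If $M=M_*$, and either $d=3$ or $H$ has no zero, every solution starting in $\mathcal F$ is unbounded.*

**Theorem 2.** *If $\Omega$ is a ball and $M\le M_c$, every radial solution starting in $X_M$ is bounded.*

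Thus, in every smooth bounded three-dimensional domain, and in uniformly convex domains of any dimension, **all solutions of mass $M$ are bounded if and only if $M<M_c/2$**. By Theorem 2 and [LW1], **all radial solutions of mass $M$ in a ball are bounded if and only if $M\le M_c$**.

The existence of unbounded solutions remains undecided in one case only: $M=M_*$ when $d\ge4$ and $H$ vanishes somewhere. In (c) we do not claim that every low-energy solution is unbounded.

### Methods and credit

The halving of the constant at the boundary follows Cherrier's idea for Sobolev inequalities [Ch]. Part (b) combines the scheme of [HW, LW1] with mass quantization in the spirit of [WY]. Part (d) uses curvature expansions of the kind introduced by Ni and Takagi [NT].

For (c) we do not bound the energy of all steady states. We show that those of very low energy are linearly unstable, and that they attract only a meagre set. The tools are Simon's convergence method [Si] (see [FLP] for Keller–Segel systems), invariant cones and adjoint equations [He], and backward uniqueness [BT]. See [CS] for genericity results on planar Keller–Segel systems.

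Theorem 2 uses mass comparison as in [TW, FLT], with an optimizer of (2) as the barrier; compare [BK].

## 2. Preliminaries

Throughout, $q=1/(m-1)=d/(d-2)$, $a=M/|\Omega|$ and $\sigma_d=|\mathbb S^{d-1}|$. The seminorm $\|z\|_{-1}^2=\int_\Omega zKz=\|\nabla Kz\|_2^2$ vanishes exactly on constants. Radial functions are identified with their profiles.

### Quoted results

**(Q1) The semiflow** ([LW1, Theorem 2.1, Proposition 2.2, Lemmas 3.1 and 4.1], stated there for general $\Omega$; see also [FLT]). System (1) generates a continuous global semiflow $S_t$ on $X_M$, which preserves radial symmetry. One has
$$u\in C^1((0,\infty);L^p)\cap C((0,\infty);W^{2,p}),\qquad \|w(t)\|_1\le\max\{M,\|w(0)\|_1\}.$$
If $\sup_t\|u(t)\|_m<\infty$, the solution is bounded and its orbit is relatively compact in $X_M$. The functional $L$ is continuous, and for $s\le t$
$$L(t)+\int_s^tD\le L(s),\qquad D=\int_\Omega u|\nabla(\phi'(u)-v)|^2+\|u-w\|_{-1}^2 .\tag{3}$$

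**(Q2) The bubble** ([BCL], [LW1, Appendix B]). Let $g(s)=(\frac{m-1}m s_+)^q$. There is a radial nonincreasing $U\in C^1(\mathbb R^d)$, whose support is a ball $\bar B_\rho$, such that $V=E*U$ satisfies
$$-\Delta V=U=g(V-1),\qquad\int U=M_c,\qquad\int UV=\int|\nabla V|^2=\frac2{m-1}\int U^m .\tag{4}$$
In particular $V'<0$ for $r>0$, and $V=(\rho/r)^{d-2}$ for $r\ge\rho$. Also $\frac m{m-1}U^{m-1}=(V-1)_+$ and $(U^m)'=UV'$.

**(Q3) Classification** ([WY, Theorem 1]). If $Z\in C^2(\mathbb R^d)$ solves $-\Delta Z=g(Z)$ and $0<\int g(Z)<\infty$, then
$$Z(y)=\tau^{d-2}\big(V(\tau(y-y_0))-1\big)$$
for some $\tau>0$ and $y_0\in\mathbb R^d$.

**(Q4) The Green function.** The kernel $G$ of $K$ satisfies
$$G\ge-C,\qquad |G(x,x')|\le C|x-x'|^{2-d}.$$
Indeed, $G=\int_0^\infty(p_t-|\Omega|^{-1})\,dt$, where the Neumann heat kernel $p_t$ is nonnegative, has a Gaussian upper bound for $t\le1$, and converges exponentially [Da].

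### Elementary facts

Since $\phi''(s)=ms^{m-2}+O(s^{m-3})$ as $s\to\infty$, there is $c_0\in\mathbb R$ with
$$\phi'(s)-c_0=\tfrac m{m-1}s^{m-1}\big(1+O(1/s)\big).$$
Also $\phi'(s)=m\log s+O(1)$ as $s\to0$. Hence $\phi$ and the increasing function $f=(\phi'-c_0)^{-1}:\mathbb R\to(0,\infty)$ satisfy
$$\Big|\phi(s)-\frac{s^m}{m-1}\Big|\le C(1+s),\qquad \sup_{\mathbb R}|f-g|<\infty,\qquad f(s)\le Ce^{s/C}\quad(s\le0).\tag{5}$$

Let $\mathcal S_M$ be the set of positive $u\in C(\bar\Omega)$ of mass $M$ for which $\phi'(u)-Ku$ is constant. These *steady states* are smooth by elliptic regularity.

**Lemma 3.** *Every $\omega$-limit point of a bounded solution has the form $(u_*,u_*)$ with $u_*\in\mathcal S_M$ and $L(u_*,u_*)=\lim_{t\to\infty}L(t)$.*

*Proof.* The $\omega$-limit set is positively invariant. On it, $L$ is constant and $\int w=M$. By (3), a solution starting in it has $D=0$ at almost every time.

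At such a time $u=w$, and $\phi'(u)-v$ is constant on each component of $\{u>0\}$. Since $\phi'(0+)=-\infty$ and $v$ is bounded, $u$ is bounded away from zero on each component. Thus $u>0$ on $\bar\Omega$ and $u\in\mathcal S_M$. The solution is stationary after any such time, and these times accumulate at $0$. ∎

For $x_0\in\partial\Omega$ put $\Omega_\varepsilon=(\Omega-x_0)/\varepsilon$ and $h=h(x_0)=\frac12|\mathbb S^{d-2}|H(x_0)$, where $H$ is the average of the principal curvatures. Writing the boundary as a graph gives
$$|\Omega_\varepsilon\cap\partial B_r|=\tfrac12\sigma_dr^{d-1}-h\varepsilon r^d+O\big(\min\{\varepsilon^2r^{d+1},\varepsilon r^d\}\big),$$
uniformly in $x_0$ and $r>0$. (The formula is trivial when $\varepsilon r$ is bounded away from zero.) So for bounded radial $F$ with $\int_0^\infty|F|r^d\,dr<\infty$,
$$\int_{\Omega_\varepsilon}F=\frac12\int_{\mathbb R^d}F-h\varepsilon\int_0^\infty Fr^d\,dr+o(\varepsilon).\tag{6}$$
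The error is $O(\varepsilon^2)$ if $F$ has compact support.

Formula (6) applies to $|\nabla V|^2$ when $d\ge4$. When $d=3$, we have $|\nabla V|^2=\rho^2r^{-4}$ for $r\ge\rho$, and splitting the integral at $r=1/\varepsilon$ gives
$$\int_{\Omega_\varepsilon}|\nabla V|^2=\frac12\int_{\mathbb R^3}|\nabla V|^2-\rho^2h\,\varepsilon\log\frac1\varepsilon+O(\varepsilon).\tag{7}$$

## 3. The energy threshold

Write $\mathcal E(u,\psi)=\frac1{m-1}\int u^m+\frac12\int|\nabla\psi|^2$.

**Lemma 4.** *For each $\theta>(M/M_*)^{1/d}$ there is $C$ such that*
$$\int_\Omega u\psi\le\theta\,\mathcal E(u,\psi)+C\|\psi\|_1^2$$
*for all $\psi\in H^1(\Omega)$ and all nonnegative $u\in L^m(\Omega)$ of mass $M$.*

*Proof.* In $\mathbb R^d$, (2) and Young's inequality give
$$\int z\psi\le\|\nabla E*z\|_2\|\nabla\psi\|_2\le(\|z\|_1/M_c)^{1/d}\,\mathcal E(z,\psi).$$
By even reflection the same holds in a half-space, with $M_*$ in place of $M_c$.

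Fix $\delta\in(0,1)$. On small balls the boundary can be flattened by maps whose derivatives are arbitrarily close to an isometry. Hence there is $r>0$ such that
$$\int_\Omega z\tilde\psi\le(1+\delta)(M/M_*)^{1/d}\,\mathcal E(z,\tilde\psi)$$
whenever $z\ge0$, $\|z\|_1\le M$, and $z,\tilde\psi$ vanish outside a common ball of radius $2r$.

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B_r$ and supported in $B_{(1+\delta)r}$. Apply the last inequality to $z=u\mathbf 1_{B_r(\xi)}$ and $\tilde\psi=\chi(\cdot-\xi)\psi$, using
$$|\nabla\tilde\psi|^2\le(1+\delta)\chi(\cdot-\xi)^2|\nabla\psi|^2+C_\delta|\nabla\chi(\cdot-\xi)|^2\psi^2 .$$
Integrate over $\xi\in\mathbb R^d$ and divide by $|B_r|$. This yields
$$\int_\Omega u\psi\le(1+\delta)^{d+2}(M/M_*)^{1/d}\,\mathcal E(u,\psi)+C_\delta\|\psi\|_2^2 .$$
Choose $\delta$ small, and then use $\|\psi\|_2^2\le\eta\|\nabla\psi\|_2^2+C_\eta\|\psi\|_1^2$ with $\eta$ small. ∎

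**Proof of Theorem 1(a).** Take $\theta<1$ and $\psi=v(t)$ in Lemma 4. By (Q4) and (Q1), $\|v(t)\|_1\le C\|w(t)\|_1\le C$. Hence (3) and (5) give
$$L(0)\ge L(t)\ge(1-\theta)\,\mathcal E(u(t),v(t))-C.$$
So $\|u(t)\|_m$ is bounded, and (Q1) applies. ∎

**Lemma 5.** *If $M\ge M_*$, then $\inf_{X_M^c}L=-\infty$.*

*Proof.* By Dirichlet's principle,
$$L(u,u)=\min_{\psi\in H^1}\int_\Omega\Big(\phi(u)-u(\psi-\langle\psi\rangle)+\tfrac12|\nabla\psi|^2\Big).$$
Choose $x_0\in\partial\Omega$ with $H(x_0)>0$, for instance a point farthest from the origin. With $y=(x-x_0)/\varepsilon$, take
$$u=\kappa\varepsilon^{-d}U(y),\qquad\psi=\kappa\varepsilon^{2-d}V(y),\qquad\kappa=M\Big/\int_{\Omega_\varepsilon}U .$$
Since $0\le\psi\le C|x-x_0|^{2-d}$, the mean $\langle\psi\rangle$ is bounded. By (5),
$$L(u,u)\le C+\varepsilon^{2-d}J_\varepsilon(\kappa),\qquad J_\varepsilon(\kappa)=\int_{\Omega_\varepsilon}\Big(\frac{\kappa^mU^m}{m-1}-\kappa^2UV+\frac{\kappa^2}2|\nabla V|^2\Big).$$

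If $M>M_*$, then $\kappa\to\kappa_0=M/M_*>1$. By (4),
$$J_\varepsilon(\kappa)\to\frac{\kappa_0^m-\kappa_0^2}{2(m-1)}\int U^m<0,$$
which proves the claim in this case.

Let $M=M_*$. By (6), $M_*(\kappa-1)=h\varepsilon\int_0^\infty Ur^d\,dr+O(\varepsilon^2)$. By (4), $J_\varepsilon'(1)\to-\frac12\int U=-M_*$. Therefore
$$J_\varepsilon(\kappa)=J_\varepsilon(1)-h\varepsilon\int_0^\infty Ur^d\,dr+o(\varepsilon).$$
For $d=3$, (4), (6) and (7) give $J_\varepsilon(\kappa)=-\frac12\rho^2h\varepsilon\log(1/\varepsilon)+O(\varepsilon)$, so $L(u,u)\to-\infty$.

For $d\ge4$, (6) and the identity $\frac{U^m}{m-1}-U(V-1)=-U^m$ give
$$J_\varepsilon(\kappa)=-h\varepsilon\int_0^\infty\big(\tfrac12V'^2-U^m\big)r^d\,dr+o(\varepsilon).$$
Multiplying $(\frac12V'^2+U^m)'=-\frac{d-1}rV'^2$ by $r^{d+1}$ and integrating shows that the last integral equals $\frac2{d+1}\int_0^\infty V'^2r^d\,dr>0$. Hence $L(u,u)\le C-c\,\varepsilon^{3-d}\to-\infty$. ∎

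## 4. Large steady states

We use the following standard compactness. Let $x_n\in\bar\Omega$ and $\delta_n\to0$. Along a subsequence, the domains $(\Omega-x_n)/\delta_n$ converge to $\mathbb R^d$ or to a half-space. Suppose that functions $Z_n$ on these domains and their Laplacians are locally bounded, and that $\partial_\nu Z_n\to0$ in $C^1_{\rm loc}$. Local $W^{2,s}$ estimates then give a subsequence converging in $C^1_{\rm loc}$ up to the boundary. In the half-space case we always extend the limit evenly, so that it solves the limiting equation in $\mathbb R^d$.

**Proposition 6.** *Let $u_n\in\mathcal S_M$ with $\|u_n\|_\infty\to\infty$. Write $v_n=Ku_n$ and $u_n=f(v_n-\gamma_n)$ with $\gamma_n\in\mathbb R$. Along a subsequence $\gamma_n\to\infty$. With $\varepsilon_n=\gamma_n^{-1/(d-2)}$, there are $k\ge1$, $R>\rho$ and points $x_n^1,\dots,x_n^k\in\bar\Omega$ such that:*

1. *For $i\ne j$, $|x_n^i-x_n^j|/\varepsilon_n\to\infty$. For each $j$, either $x_n^j\in\partial\Omega$ for all $n$ (put $\theta_j=\frac12$), or $\operatorname{dist}(x_n^j,\partial\Omega)/\varepsilon_n\to\infty$ (put $\theta_j=1$).*
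2. *For each $j$, $\gamma_n^{-1}v_n(x_n^j+\varepsilon_n\cdot)\to V$ in $C^1_{\rm loc}$, and $\varepsilon_n^du_n(x_n^j+\varepsilon_n\cdot)\to U$ locally uniformly.*
3. *Outside $\bigcup_jB_{R\varepsilon_n}(x_n^j)$ one has $v_n\le\gamma_n/2$ and $u_n\le Ce^{-\gamma_n/C}$.*

*Consequently $M=M_c\sum_j\theta_j\in M_*\mathbb N$.*

*Proof.* **Step 1: $\gamma_n\to\infty$ and $\|v_n\|_\infty\le C\gamma_n$.** Let $t_n=\max(v_n-\gamma_n)$, attained at $x_n$. Then $\|u_n\|_\infty=f(t_n)$, so $t_n\to\infty$. Splitting the Green integral at distance $\|u_n\|_\infty^{-1/d}$ gives
$$\|v_n\|_\infty\le C\|u_n\|_\infty^{1-2/d}\le Ct_n,$$
and hence $|\gamma_n|\le Ct_n$. Thus the functions
$$Z_n(y)=t_n^{-1}\big(v_n(x_n+t_n^{-1/(d-2)}y)-\gamma_n\big)$$
are uniformly bounded. They solve $-\Delta Z_n=t_n^{-q}(f(t_nZ_n)-a)$, and $\int t_n^{-q}f(t_nZ_n)=M$.

By (5), a subsequence converges to a solution of $-\Delta Z=g(Z)$ with $Z(0)=1$ and $\int g(Z)\le2M$. By (Q3), $Z$ is negative near infinity. On the other hand, $v_n\ge-C$ by (Q4), so $Z_n\ge-(C+\gamma_n)/t_n$. Therefore $\liminf\gamma_n/t_n>0$, which proves Step 1.

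**Step 2: points where $v_n\ge\gamma_n/2$ lie near a bubble.** Now let $x_n$ be any points with $v_n(x_n)\ge\gamma_n/2$. On $\Omega_n=(\Omega-x_n)/\varepsilon_n$ put
$$V_n=\gamma_n^{-1}v_n(x_n+\varepsilon_n\cdot),\qquad U_n=\varepsilon_n^du_n(x_n+\varepsilon_n\cdot).$$
By Step 1 and (5), these functions are uniformly bounded, and
$$-\Delta V_n=U_n-a\varepsilon_n^d,\qquad U_n=g(V_n-1)+O(\varepsilon_n^d),\qquad\int_{\Omega_n}U_n=M.\tag{8}$$
A subsequence of $V_n$ converges to a solution $\tilde V$ of $-\Delta\tilde V=g(\tilde V-1)$ with $\int g(\tilde V-1)\le2M$. For every $r>0$, (Q4) gives
$$|V_n(y)|\le C\int_{\Omega_n\cap B_r(y)}|y-y'|^{2-d}U_n(y')\,dy'+CMr^{2-d}.$$
Letting $n\to\infty$ and then $r\to\infty$, we get $|\tilde V|\le C\,E*g(\tilde V-1)$.

Since $\tilde V(0)\ge\frac12$, the function $g(\tilde V-1)$ is not zero, so (Q3) applies to $\tilde V-1$. In particular $g(\tilde V-1)$ has compact support, and so $\tilde V\to0$ at infinity. This forces $\tau=1$ in (Q3). Hence $\tilde V=V(\cdot-y_0)$.

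In the half-space case, evenness forces $y_0$ to lie on the boundary. Moving $x_n$ by $O(\varepsilon_n)$, we may therefore assume that $y_0=0$, with $x_n\in\partial\Omega$ in the half-space case.

**Step 3: exhaustion.** Start from the maximum points of $v_n$. Suppose $x_n^1,\dots,x_n^k$ have been found. If
$$\sup\Big\{\min_j|x-x_n^j|/\varepsilon_n:\ v_n(x)\ge\gamma_n/2\Big\}$$
is unbounded, Step 2 gives a further sequence of points for which properties 1 and 2 hold. Each bubble carries mass $\theta_jM_c+o(1)\ge M_*+o(1)$, so the process stops. When it stops, property 3 holds for some $R$, by (5). Properties 1–3 give the formula for $M$. ∎

**Proof of Theorem 1(b).** By Proposition 6, $\mathcal S_M$ is bounded in $L^\infty$. So $\mu=\inf_{u\in\mathcal S_M}L(u,u)$ is finite. By (Q1) and Lemma 3, no solution with $L(0)<\mu$ is bounded. Such data exist by Lemma 5. ∎

## 5. The threshold mass

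We need the nondegeneracy of the bubble. Results of this type are known [FW]; we include the short proof. Put
$$Y=(d-2)V+rV'.$$
Then $Y=0$ for $r\ge\rho$ and $Y'=-rU$, so $Y\ge0$. Differentiating the family in (Q3) with respect to $\tau$ gives
$$\Delta Y+g'(V-1)Y=(d-2)\,g'(V-1).\tag{9}$$

**Lemma 7.** *If $-\Delta\Psi=g'(V-1)\Psi$ in $\mathbb R^d$, $\Psi\to0$ at infinity and $\nabla\Psi(0)=0$, then $\Psi=0$.*

*Proof.* Let $\psi(r)$ be the coefficient of $\Psi$ along a spherical harmonic of degree $l$. The solutions of its ordinary differential equation that are bounded at $r=0$ form a one-dimensional space.

For $l=0$, (9) shows that $\psi$ is a multiple of $Y-(d-2)$. This function does not decay, so $\psi=0$.

For $l\ge1$ we have $\psi=o(r)$ at $0$, whereas $V'\sim-U(0)r/d$. For $l=1$, $\psi$ is a multiple of $V'$, so $\psi=0$.

For $l\ge2$, $\psi=cr^{2-d-l}$ when $r\ge\rho$. Thus $\omega=\psi/V'$ tends to zero at $0$ and at $\infty$. It solves
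$$(r^{d-1}V'^2\omega')'=\big(l(l+d-2)-(d-1)\big)r^{d-3}V'^2\omega,$$
and the maximum principle gives $\omega=0$. ∎

**Proposition 8.** *If $d=3$, or if $H$ has no zero, then $\inf_{u\in\mathcal S_{M_*}}L(u,u)>-\infty$.*

*Proof.* Suppose $u_n\in\mathcal S_{M_*}$ and $L(u_n,u_n)\to-\infty$. Then $\|u_n\|_\infty\to\infty$. Proposition 6 gives exactly one bubble, and it lies on the boundary.

We take its centre $x_n$ to be a maximum point of $v_n|_{\partial\Omega}$. This moves the centre by $o(\varepsilon_n)$, so properties 2 and 3 persist with a larger $R$. In the notation of (8), $\nabla V_n(0)=0$. Put
$$\varepsilon=\varepsilon_n,\qquad\Psi_n=V_n-V,\qquad s_n=\|\Psi_n\|_{L^\infty(\Omega_n)}.$$

**Step 1: $s_n\le C\varepsilon\log(1/\varepsilon)$.** On $\partial\Omega_n$ we have $|y\cdot\nu|\le C\varepsilon|y|^2$. Hence
$$\partial_\nu\Psi_n=-\partial_\nu V=-\frac{V'(r)}r\,y\cdot\nu,\qquad|\partial_\nu V|\le C\varepsilon(1+|y|)^{2-d}.\tag{10}$$
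Moreover $\partial_\nu V=O(\varepsilon)$ in $C^1_{\rm loc}$.

The mean of $\Psi_n$ over $\Omega_n$ is $O(\varepsilon^{d-2})$. Outside $B_R$, $U$ vanishes and $U_n$ is smaller than any power of $\varepsilon$. The bound on $|G|$ in (Q4) is invariant under rescaling. So Green's representation formula and (8) give
$$|\Psi_n(y)|\le C\int_{\Omega_n\cap B_R}\frac{|\Psi_n(y')|}{|y-y'|^{d-2}}\,dy'+C\varepsilon+C\varepsilon\int_{\partial\Omega_n}\frac{(1+|y'|)^{2-d}}{|y-y'|^{d-2}}\,dS(y').\tag{11}$$
The last integral is at most $C\log(1/\varepsilon)$. Indeed, the part with $|y-y'|\le1$ is bounded. By the Cauchy–Schwarz inequality and the bound $|\partial\Omega_n\cap B_r(y)|\le Cr^{d-1}$, the rest is at most $C\int_0^{C/\varepsilon}(1+r)^{2-d}\,dr$.

Suppose that $s_n/(\varepsilon\log(1/\varepsilon))\to\infty$ along a subsequence. By (8) and (10), a further subsequence of $\Psi_n/s_n$ converges in $C^1_{\rm loc}$ to a solution of $-\Delta\Psi=g'(V-1)\Psi$ with $\nabla\Psi(0)=0$. It decays by (11), so it vanishes by Lemma 7. Dividing (11) by $s_n$ and taking the supremum over $y$ then gives $1\le o(1)$, a contradiction.

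**Step 2: $H(x_n)=O(\varepsilon^\beta)$, where $\beta=\frac12\min\{1,q-1\}$.** The function $g'$ is locally Hölder continuous with exponent $2\beta$. So Step 1 and (8) give
$$U_n-U=g'(V-1)\Psi_n+O(\varepsilon^{1+\beta})\quad\text{in }\Omega_n\cap B_R.\tag{12}$$
In particular $\Delta\Psi_n+g'(V-1)\Psi_n=O(\varepsilon^{1+\beta})$ there.

Multiply (9) by $\Psi_n$ and use Green's identity. Since $Y$ is supported in $\bar B_\rho$ and $\partial_\nu Y=O(\varepsilon)$,
$$(d-2)\int_{\Omega_n}g'(V-1)\Psi_n=\int_{\partial\Omega_n}Y\partial_\nu V+O(\varepsilon^{1+\beta}).$$
Applying (6) to $F=\operatorname{div}(Y\nabla V)$ gives
$$\int_{\partial\Omega_n}Y\partial_\nu V=h(x_n)\,\varepsilon\int_0^\infty YV'r^{d-1}\,dr+O(\varepsilon^2).$$
Now integrate (12) and apply (6) to $U$. We obtain the mass expansion
$$\int_{\Omega_n}U_n=M_*-h(x_n)\,\varepsilon\int_0^\infty\Big(Ur^d+\frac{Y|V'|r^{d-1}}{d-2}\Big)dr+O(\varepsilon^{1+\beta}).$$
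The left side equals $M_*$, and the integral on the right is positive. This proves Step 2. If $H$ has no zero, it is already a contradiction.

**Step 3: the case $d=3$.** By (5),
$$\varepsilon L(u_n,u_n)\ge\int_{\Omega_n}\Big(\frac{U_n^m}{m-1}-\frac12U_nV_n\Big)-C\varepsilon .$$
Convexity gives $\frac{U_n^m-U^m}{m-1}\ge(V-1)(U_n-U)$. This also holds where $U=0$, because $V\le1$ there. Furthermore, $\int_{\Omega_n}(U_n-U)=O(\varepsilon)$ by (6), and $\int_{\Omega_n}(U_n-U)\Psi_n=O(\varepsilon)$ by Step 1. Hence
$$\varepsilon L(u_n,u_n)\ge\int_{\Omega_n}\Big(\frac{U^m}{m-1}-\frac12UV\Big)+\frac12\int_{\Omega_n}(U_nV-UV_n)-C\varepsilon .$$
The first integral is $O(\varepsilon)$ by (4) and (6). By (8) and Green's identity, the second integral equals
$$a\varepsilon^3\int_{\Omega_n}V+\int_{\partial\Omega_n}V\partial_\nu V+\int_{\partial\Omega_n}\Psi_n\partial_\nu V .$$

The first of these terms is $O(\varepsilon)$. The second equals
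$$\int_{\Omega_n}(|\nabla V|^2-UV)=-\rho^2h(x_n)\,\varepsilon\log(1/\varepsilon)+O(\varepsilon),$$
which is $O(\varepsilon)$ by Step 2. By (10) and (11), the absolute value of the third is at most
$$C\varepsilon s_n\int_{\partial\Omega_n}\frac{dS}{(1+|y|)^2}+C\varepsilon^2\int_{\partial\Omega_n}\frac{dS}{|y|}+C\varepsilon^2\iint_{(\partial\Omega_n)^2}\frac{dS\,dS'}{|y|\,|y-y'|\,|y'|}.$$
Here the first integral is $O(\log(1/\varepsilon))$. By scaling, the other two equal $\varepsilon^{-1}$ times the corresponding integrals over the surface $\partial\Omega-x_n$. Those are uniformly bounded, since the inner integral in the last one has only a logarithmic singularity.

So all three terms are $O(\varepsilon)$. Hence $L(u_n,u_n)\ge-C$, a contradiction. ∎

**Proof of Theorem 1(d).** Take $\mu=\inf_{u\in\mathcal S_{M_*}}L(u,u)$ and apply Lemmas 3 and 5. ∎

## 6. Integer multiples of the threshold mass

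Let $L^2_0$ be the space of mean-zero functions in $L^2(\Omega)$. Call $u\in\mathcal S_M$ *unstable* if
$$\int_\Omega\phi''(u)\xi^2<\|\xi\|_{-1}^2\quad\text{for some }\xi\in L_0^2 .$$

### 6.1 Steady states of low energy are unstable

**Proposition 9.** *For every $M>M_*$ there is $\mu\in\mathbb R$ such that each $u\in\mathcal S_M$ with $L(u,u)<\mu$ is unstable.*

*Proof.* Otherwise there are $u_n\in\mathcal S_M$, none unstable, with $L(u_n,u_n)\to-\infty$. Then $\|u_n\|_\infty\to\infty$, and Proposition 6 applies.

**Case $k\ge2$.** Let $\xi_n^j=u_n\mathbf 1_{B_{R\varepsilon_n}(x_n^j)}$. By (Q4) and property 1, $\varepsilon_n^{d-2}\int\xi_n^iK\xi_n^j\to0$ for $i\ne j$. Also $u_n-\sum_j\xi_n^j\to0$ uniformly. Therefore
$$\varepsilon_n^{d-2}\|\xi_n^j\|_{-1}^2=\varepsilon_n^{d-2}\int_\Omega\xi_n^jv_n+o(1)\to\theta_j\int UV=\frac{2\theta_j}{m-1}\int U^m .$$
On the other hand, $\phi''(s)s^2=ms(1+s)^{m-1}$ gives
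$$\varepsilon_n^{d-2}\int_\Omega\phi''(u_n)(\xi_n^j)^2\to m\theta_j\int U^m .$$
Since $m<2<\frac2{m-1}$, the test function $\xi_n^1/\|\xi_n^1\|_1-\xi_n^2/\|\xi_n^2\|_1$ shows that $u_n$ is unstable for large $n$. This is a contradiction.

**Case $k=1$.** Since $M>M_*$, we have $\theta_1=1$ and $M=M_c$. Write $x_n=x_n^1$ and $\ell_n=\operatorname{dist}(x_n,\partial\Omega)$, so that $\ell_n/\varepsilon_n\to\infty$. We claim that $\inf_n\ell_n>0$.

Suppose $\ell_n\to0$ along a subsequence, and put $W_n(y)=\ell_n^{d-2}v_n(x_n+\ell_ny)$. The rescaled domains converge to a half-space whose boundary is at distance $1$ from the origin. The densities $\ell_n^du_n(x_n+\ell_n\cdot)$ converge to $M\delta_0$, and they tend to zero uniformly away from the origin.

By (Q4), $W_n$ is bounded in $L^s_{\rm loc}$ for $s<q$, and is locally bounded away from $0$. So a subsequence converges in $L^1_{\rm loc}$, and in $C^1_{\rm loc}$ away from $0$. The limit solves $-\Delta W=M\delta_0$ with the Neumann condition, and $|W|\le C|y|^{2-d}$. Reflection and Liouville's theorem give
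$$W=M\big(E(y)+E(y-y^*)\big),$$
where $y^*$ is the mirror image of the origin.

Since $\nabla P(u_n)=u_n\nabla v_n$ and $\Delta v_n=a-u_n$, the tensor
$$\nabla v_n\otimes\nabla v_n-\big(\tfrac12|\nabla v_n|^2-P(u_n)+av_n\big)I$$
is divergence free. Take its flux through $\partial B_{\ell_n/2}(x_n)$, multiply by $\ell_n^{d-1}$ and let $n\to\infty$. On this sphere $P(u_n)\to0$ and $v_n=O(\ell_n^{2-d})$, so
$$\int_{\partial B_{1/2}}\big(\partial_\nu W\,\nabla W-\tfrac12|\nabla W|^2\nu\big)\,dS=0 .$$
Because $W$ is harmonic in $B_1\setminus\{0\}$, this integral is the same over all smaller spheres about the origin. Letting the radius tend to zero shows that it equals $-M^2\nabla E(-y^*)\ne0$. This proves the claim.

Thus $x_n$ stays in a compact subset of $\Omega$. Near that set, $G(x,x')-E(x-x')$ is bounded. Extend $u_n$ by zero. Property 3 and (2) with $M=M_c$ give
$$\int_\Omega u_nv_n\le\int u_n\,(E*u_n)+C\le\frac2{m-1}\int_\Omega u_n^m+C.$$
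By (5), $L(u_n,u_n)=\int\phi(u_n)-\frac12\int u_nv_n\ge-C$, again a contradiction. ∎

### 6.2 Bounded solutions converge

**Proposition 10.** *Every bounded solution converges in $X_M$ to $(u_*,u_*)$ for some $u_*\in\mathcal S_M$.*

*Proof.* Let $(u_*,u_*)$ be an $\omega$-limit point. Put $F(u)=L(u,u)$ and $N(u)=\phi'(u)-\langle\phi'(u)\rangle-Ku$. Then
$$L(u,w)=F(u)+\tfrac12\|u-w\|_{-1}^2 .$$
We first show that, for some $\vartheta\in(0,\frac12]$,
$$|F(u)-F(u_*)|^{1-\vartheta}\le C\|N(u)\|_2\tag{13}$$
whenever $u$ has mass $M$ and is close to $u_*$ in $C(\bar\Omega)$.

On a small ball about $u_*$ in $C(\bar\Omega)$, the maps $F$ and $N$ are analytic, and $2c\le\phi''(u)\le C$ for some $c>0$. Let $\mathcal Y$ be the span of the Neumann eigenfunctions with eigenvalues in $(0,1/c)$. Let $\Pi$ be the $L^2$ projection onto $(\mathcal Y\oplus\mathbb R)^\perp$, and let $\mathcal Z=\Pi C(\bar\Omega)$. Then
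$$\int_\Omega\phi''(u)z^2-\|z\|_{-1}^2\ge c\|z\|_2^2\qquad(z\in\Pi L^2).\tag{14}$$

The operator $\phi''(u_*)-K$ on $C(\bar\Omega)$ is an invertible operator plus a compact one. Its compression to $\mathcal Z$ is therefore Fredholm of index zero, and it is invertible by (14). The implicit function theorem gives an analytic map $y\mapsto z(y)\in\mathcal Z$ near $0\in\mathcal Y$, with $z(0)=0$, such that $\hat u=u_*+y+z(y)$ satisfies $N(\hat u)\in\mathcal Y$.

The analytic function $y\mapsto F(\hat u)$ has gradient $N(\hat u)$. So the finite-dimensional Łojasiewicz inequality gives (13) for $\hat u$.

For a general $u=u_*+y+z$ with $y\in\mathcal Y$ and $z\in\mathcal Z$, we have $u-\hat u\perp N(\hat u)$. Then (14) gives $c\|u-\hat u\|_2\le\|N(u)\|_2$. It follows that
$$\|N(\hat u)\|_2\le C\|N(u)\|_2,\qquad|F(u)-F(\hat u)|\le C\|N(u)\|_2^2 .$$
This proves (13).

Let $e(t)=L(t)-F(u_*)\ge0$. Near $(u_*,u_*)$, Poincaré's inequality gives $\|N(u)\|_2\le C\sqrt D$, and hence $e^{1-\vartheta}\le C\sqrt D$. By (3), $-(e^\vartheta)'\ge\sqrt D/C$ almost everywhere while the solution is in this neighbourhood and $e>0$. Once $e=0$, we have $D=0$ almost everywhere. So on every time interval $[s,t]$ spent in the neighbourhood,
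$$\|w(t)-w(s)\|_{-1}\le\int_s^t\sqrt D\le Ce(s)^\vartheta.\tag{15}$$

Suppose the solution does not converge. Then there are a small $r>0$ and times $s_n\to\infty$ along which it tends to $(u_*,u_*)$, such that it first reaches distance $r$ from this point at a time $t_n>s_n$. By Lemma 3, a subsequence of the states at the times $t_n$ converges to some $(\tilde u,\tilde u)$ of mass $M$, at distance $r$ from $(u_*,u_*)$. But (15) gives $\|\tilde u-u_*\|_{-1}=0$, so $\tilde u=u_*$, a contradiction. ∎

### 6.3 Unstable steady states attract a meagre set

Let $\dot H^{-1}$ be the completion of $L_0^2$ in $\|\cdot\|_{-1}$. Its dual is $H^1/\mathbb R$. Put $\mathcal H=\dot H^{-1}\times\dot H^{-1}$.

For two solutions of mass $M$, let $\xi=u_1-u_2$ and $\eta=w_1-w_2-\langle w_1-w_2\rangle$. Their difference $y=(\xi,\eta)$ solves the no-flux problem
$$\xi_t=\operatorname{div}\big(\nabla(A\xi)-b\xi-B\nabla K\eta\big),\qquad\eta_t=\xi-\eta,\tag{16}$$
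where $A=\int_0^1P'(u_2+s\xi)\,ds\ge1$, $b=\nabla v_1$ and $B=u_2$. The weak form of the first equation is
$$(\xi_t,\tilde\xi)_{-1}=-\int_\Omega A\xi\tilde\xi+\int_\Omega(b\xi+B\nabla K\eta)\cdot\nabla K\tilde\xi\qquad(\tilde\xi\in L_0^2).$$

For any bounded measurable coefficients with $A\ge1$, Galerkin's method gives a unique weak solution for each $y(0)\in\mathcal H$. Testing with $y$ gives
$$\sup_{[0,t]}\|y\|_{\mathcal H}^2+\int_0^t\|\xi\|_2^2\le C_t\|y(0)\|_{\mathcal H}^2 .$$
The same estimate, applied to the difference of the solutions for two sets of coefficients, proves:

**(C)** *The solution operator of (16) over a fixed time interval depends continuously, in the operator norm of $\mathcal H$, on $(A,b,B)\in L^\infty$.*

**Lemma 11.** *If $\nabla A$ and $A_t$ are also bounded on $\Omega\times(0,n)$, the solution operator $y(0)\mapsto y(n)$ has dense range in $\mathcal H$.*

*Proof.* Suppose $(\varphi_0,\psi_0)\in H^1\times H^1$, with $\langle\psi_0\rangle=0$, annihilates the range. In the reversed time $\tau=n-t$, solve the adjoint system
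$$\varphi_\tau=A\Delta\varphi+b\cdot\nabla\varphi+\psi,\qquad\psi_\tau=-\psi+\mathcal R\varphi,\qquad\partial_\nu\varphi=0,$$
with initial value $(\varphi_0,\psi_0)$. Here $\mathcal R\varphi$ is the mean-zero function satisfying
$$\int\nabla\mathcal R\varphi\cdot\nabla\chi=\int B\nabla\varphi\cdot\nabla\chi\qquad(\chi\in H^1).$$
Galerkin's method gives a solution with $\varphi\in H^1(0,n;L^2)\cap L^2(0,n;H^2)$ and $\psi\in H^1(0,n;H^1)$.

Its pairing with every solution of (16) is constant in time. So at $\tau=n$, $\psi=0$ and $\varphi$ is constant. Subtracting that constant from $\varphi$, we may assume that $\zeta=(\varphi,\psi)$ vanishes at $\tau=n$.

In $L^2\times L^2$, write the system as $\zeta'+\mathcal D\zeta=\mathbf r$, where
$$\mathcal D\zeta=(-\operatorname{div}(A\nabla\varphi),0),\qquad\|\mathbf r\|\le C(\|\zeta\|+\|\nabla\varphi\|_2).$$
While $\zeta\ne0$, the quotient $\Lambda=\int A|\nabla\varphi|^2/\|\zeta\|^2$ satisfies
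$$\Lambda'=\frac{\int A_\tau|\nabla\varphi|^2-2\|(\mathcal D-\Lambda)\zeta\|^2+2\big((\mathcal D-\Lambda)\zeta,\mathbf r\big)}{\|\zeta\|^2}\le C(1+\Lambda).$$
Also $(\log\|\zeta\|^2)'\ge-C(1+\Lambda)$. So if $\zeta(0)\neq0$, then $\Lambda$ stays bounded and $\zeta$ cannot reach zero. Hence $\zeta(0)=0$, and the annihilating functional is zero. ∎

**Proposition 12.** *Let $u_*\in\mathcal S_M$ be unstable. There is a closed ball $\mathcal N\subset X_M$ about $(u_*,u_*)$ such that, for every $n\in\mathbb N$, the closed set*
$$\mathcal C_n=\{z\in X_M^c:\ S_jz\in\mathcal N\text{ for all integers }j\ge n\}$$
*has empty interior in $X_M^c$.*

*Proof.* **Step 1: the linearization at $u_*$.** With coefficients $(P'(u_*),\nabla Ku_*,u_*)$, the first equation of (16) becomes
$$\xi_t=\operatorname{div}\big(u_*\nabla(\phi''(u_*)\xi-K\eta)\big).$$
Give the first factor of $\mathcal H$ the equivalent inner product $\int\xi K_*\tilde\xi$, where $K_*$ is the Neumann inverse of $-\operatorname{div}(u_*\nabla\cdot)$. Then (16) reads $y'=-\mathcal Ay$, where $\mathcal A$ is the self-adjoint operator of the closed semibounded form
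$$Q(\xi,\eta)=\int_\Omega\phi''(u_*)\xi^2-\|\xi\|_{-1}^2+\|\xi-\eta\|_{-1}^2\quad\text{on }L_0^2\times\dot H^{-1}.$$

By (14), $Q\ge0$ on a subspace of finite codimension. By instability, $Q(\xi,\xi)<0$ for some $\xi$. So the negative spectral subspace of $\mathcal A$ is nonzero and finite-dimensional. Write $y=y^u+y^s$ for the splitting into this subspace and its orthogonal complement. The operator $T=e^{-\mathcal A}$ preserves the splitting, and for some $\delta>0$,
$$\|Ty^u\|\ge(1+5\delta)\|y^u\|,\qquad\|Ty^s\|\le\|y^s\| .$$

**Step 2: an invariant cone.** If $\|T'-T\|\le\delta$ and $\|y^u\|>\|y^s\|$, then
$$\|(T'y)^u\|\ge(1+3\delta)\|y^u\|>(1+2\delta)\|y^u\|\ge\|(T'y)^s\|.$$
By (C) and the continuity of the semiflow, we can choose $\mathcal N$ so small that, for any two solutions starting in $\mathcal N$, the time-one operator of (16) is within $\delta$ of $T$.

It follows that the difference of two solutions starting in $\mathcal C_n$ satisfies
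$$\|y(n)^u\|\le\|y(n)^s\|.\tag{17}$$
Otherwise $\|y(j)^u\|$ would grow geometrically, although both solutions lie in the bounded set $\mathcal N$ for all integers $j\ge n$.

**Step 3: empty interior.** Suppose $\mathcal C_n$ has an interior point. By density it has an interior point $z=(u^0,w^0)$ that is smooth and strictly positive, with $\partial_\nu u^0=0$.

For these data $\nabla u$ and $u_t$ are bounded on $\Omega\times(0,n)$, by standard parabolic regularity [LSU, Li]. Indeed, $u$ is Hölder continuous up to $t=0$. Hence so are $w$, $\nabla v$ and $\Delta v$. Schauder estimates then apply, first in divergence form and then in nondivergence form.

Let $y_0$ be a pair of smooth mean-zero functions. Then $z+sy_0\in\mathcal C_n$ for small $s$. Apply (17) to the data $z+sy_0$ and $z$, divide by $|s|$, and let $s\to0$. By (C), the vector $T_ny_0$ satisfies (17), where $T_n$ is the solution operator over $[0,n]$ with coefficients $(P'(u),\nabla v,u)$.

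Such $y_0$ are dense in $\mathcal H$. So the range of $T_n$ lies in the proper closed subset $\{\|y^u\|\le\|y^s\|\}$. This contradicts Lemma 11. ∎

**Proof of Theorem 1(c).** Take $\mu$ from Proposition 9. The set $\mathcal F\cap X_M^c$ is nonempty by Lemma 5, and it is open in the complete separable metric space $X_M^c$. By separability, the interiors of countably many of the balls $\mathcal N$ of Proposition 12 cover all pairs $(u_*,u_*)$ with $u_*\in\mathcal S_M$ unstable.

By Propositions 9 and 10, every bounded solution starting in $\mathcal F\cap X_M^c$ converges to such a pair. Its initial value therefore lies in one of countably many closed nowhere dense sets $\mathcal C_n$. By Baire's theorem, the data with unbounded solutions are dense in $\mathcal F\cap X_M^c$. They form the set $\bigcap_{j\in\mathbb N}\bigcup_{t\ge0}\{\|u(t)\|_\infty>j\}$, which is a $G_\delta$. ∎

## 7. Proof of Theorem 2

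Let $\Omega=B_{R_0}$, and let $(u^0,w^0)\in X_M$ be radial with $M\le M_c$. Put
$$\mathcal U(r,t)=\int_{B_r}u,\qquad\mathcal W(r,t)=\int_{B_r}w .$$
Since $-\sigma_dr^{d-1}v_r=\mathcal W-\langle w\rangle|B_r|\le\mathcal W$, we have for $r,t>0$
$$\mathcal U_t\le\sigma_dr^{d-1}P'(u)u_r+u\mathcal W,\qquad\mathcal W_t=\mathcal U-\mathcal W.\tag{18}$$

Choose $\varepsilon$ so small that $r_1=\rho\varepsilon<R_0$ and $M_c/|B_{r_1}|\ge\max\{\|u^0\|_\infty,\|w^0\|_\infty\}$. Let $\bar u=\varepsilon^{-d}U(\cdot/\varepsilon)$ and $\bar{\mathcal U}(r)=\int_{B_r}\bar u$. By (Q2),
$$\sigma_dr^{d-1}m\bar u^{m-1}\bar u_r+\bar u\,\bar{\mathcal U}=0\quad\text{on }(0,r_1).\tag{19}$$
Since $\bar u$ is nonincreasing, $\bar{\mathcal U}(r)\ge M_c(r/r_1)^d$ on $[0,r_1]$. Thus $\mathcal U(\cdot,0)$ and $\mathcal W(\cdot,0)$ are at most $\bar{\mathcal U}$ on this interval. Also $\mathcal U\le\bar{\mathcal U}$ at $r=0$ and $r=r_1$ for all times, because $M\le M_c$.

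Fix $\lambda>\|\bar u\|_\infty$ and $\delta>0$. Suppose that $\mathcal U-\bar{\mathcal U}-\delta e^{\lambda t}$ first reaches zero in $[0,r_1]$ at a point $(r,t)$. Then $t>0$ and $0<r<r_1$. At that point,
$$u=\bar u,\qquad u_r\le\bar u_r\le0,\qquad\mathcal U_t\ge\lambda\delta e^{\lambda t},\qquad\mathcal W\le\bar{\mathcal U}+\delta e^{\lambda t}.$$
The last inequality follows by integrating the second equation in (18). Since $P'(\bar u)\ge m\bar u^{m-1}$, (18) and (19) give $\lambda\delta e^{\lambda t}\le\bar u\,\delta e^{\lambda t}$, which is false.

Letting $\delta\to0$, we obtain $\mathcal U,\mathcal W\le\bar{\mathcal U}$ on $[0,r_1]$ for all times. Together with the bound on $\|w\|_1$, this gives $\mathcal W\le Cr^d$ on $[0,R_0]$. Hence $\nabla v$, and so $v$, is uniformly bounded. By (3),
$$\int_\Omega\phi(u(t))\le L(0)+M\|v(t)\|_\infty\le C .$$
By (5), $\|u(t)\|_m$ is bounded, and (Q1) completes the proof. ∎
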